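\documentclass[conference]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\dW}{d_\mathrm{W}}
\newcommand{\dK}{d_\mathrm{K}}
\newcommand{\as}{_\mathrm{a.s.}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}

\begin{document}

\title{A Short Proof of Convergence Rates\\ in a Rare-Events Regime}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Ohannessian, Tan and Dahleh on the rate at which a minimum distance estimator recovers the limiting distribution of a rare-events source. The proof has two steps. One exponential moment shows that the Good-Turing estimator is close to a Poisson mixture. Lagrange's interpolation formula and the Cauchy-Schwarz inequality then pass from the mixture to the mixing distribution. The original proof tacitly confines the estimator to a bounded set, and we show that the statement is false if no restriction is made. We obtain the full rate under that assumption, and also without it, once the estimator is clipped at $\log n$. We also prove the companion consistency theorem for maximum likelihood.
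\end{abstract}

\section{Introduction}

We give an elementary proof of the main convergence theorem of Ohannessian, Tan and Dahleh \cite{otd}, whom we call OTD. It concerns the following model of large alphabets, due to Wagner, Viswanath and Kulkarni \cite{wvk06,wvk}.

\begin{definition}
For each $n$, let $p_n$ be a probability mass function on a finite alphabet $A_n$, and put
\[
P_n=\sum_{a\in A_n}p_n(a)\,\delta_{np_n(a)}.
\]
The sequence $\{(A_n,p_n)\}$ is a \emph{rare-events source} if all the $P_n$ are supported in one interval $[\check c,\hat c]\subset(0,\infty)$ and converge weakly to a distribution $P$.
\end{definition}

At stage $n$ we observe $n$ independent draws from $p_n$, and we wish to estimate $P$. OTD do so by fitting a Poisson mixture to the Good-Turing estimator. They state three results of their own about this procedure, in which $r>0$ is an exponent for the Wasserstein convergence of $P_n$ to $P$, and $\delta>0$ is arbitrary:
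\begin{itemize}
\item The Good-Turing estimator approaches the Poisson $P$-mixture at rate $n^{-\min\{r,1/2\}+\delta}$ (their Theorem 2).
\item The maximum likelihood fit is consistent for $P$ (their Theorem 3).
\item If $P$ has finite support, the minimum distance fit approaches $P$ at Wasserstein rate $n^{-\min\{r/2,1/4\}+\delta}$ (their Theorem 4).
\end{itemize}
We regard the last as the main theorem, since it builds on the first and drives their applications when $[\check c,\hat c]$ is unknown. We prove all three, with one necessary correction. OTD define the minimum distance estimator on the whole half-line, but analyze it with an inequality for measures on a fixed compact set. On the half-line their Theorem 4 is false as printed (Example \ref{ex:escape}). We prove it in the bounded setting of their argument, together with a version that needs no bound.

The original proof has many parts. The statistical half imports an $L_1$ concentration lemma from \cite{wvk}, compares two binomial mixtures, and applies Le Cam's theorem. The analytic half imports an inverse inequality of Chen \cite{chen}, which rests on strong identifiability and a compactness argument. Heinrich and Kahn found that inequality to be false in its uniform form, although it survives when one of the two measures is fixed \cite[Theorem 4.7]{hk}. The most direct substitute that we know is a moment comparison theorem of Wu and Yang \cite[Proposition 5]{wy}, which Zhang and Volgushev \cite{zv} apply to Poisson mixtures with i.i.d.\ data. It is proved by constructing polynomial majorants and minorants of step functions, and to use it one must first estimate the moments of the mixing distribution.

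We use none of these results. In Section \ref{sec:gt} we make the symbol counts independent at the outset. The mean of the Good-Turing estimator is then exactly a Poisson mixture, so there is no binomial law to approximate. In Section \ref{sec:inverse} we interpolate a single Lipschitz function at the atoms of $P$. We need only the size of the remainder and not its sign, so Lagrange's formula suffices. Section \ref{sec:recover} combines the two steps and treats maximum likelihood. Section \ref{sec:applications} checks that the correction preserves OTD's applications.

\subsubsection*{Notation}
Let $\RR^+=[0,\infty)$ and $F(t;Q)=Q([0,t])$. The Kolmogorov-Smirnov and Wasserstein distances are
\begin{align*}
\dK(Q,Q')&=\sup_t|F(t;Q)-F(t;Q')|,\\
\dW(Q,Q')&=\int_0^\infty|F(t;Q)-F(t;Q')|\ud t.
\end{align*}
The latter bounds $|\int h\ud(Q-Q')|$ for every bounded $1$-Lipschitz $h$. The Poisson $Q$-mixture $\pi(Q)$ has masses $\pi(Q)_k=\int x^ke^{-x}/k!\ud Q(x)$, $k\in\NN_0$, and we set $\lambda=\pi(P)$. The \emph{clipped measure} $Q\wedge D$ is the law of $\min\{X,D\}$ for $X\sim Q$.

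\section{The Good-Turing Estimator via Independent Counts}\label{sec:gt}

\begin{definition}
Let $N_a$ be the number of times that $a$ occurs among the $n$ draws. The \emph{Good-Turing estimator} \cite{good} is the probability distribution $\phi_n$ on $\{0,\dots,n-1\}$ given by
\[
\phi_{n,k}=\frac{k+1}{n}\,\bigl|\{a\in A_n:N_a=k+1\}\bigr|.
\]
\end{definition}

We use two familiar ideas. Multinomial counts are conditioned Poisson counts \cite[Section 5.4]{mu}, and Poisson sampling removes the bias of the Good-Turing estimator (see, for example, \cite{bbo}).

\begin{theorem}\label{thm:ks}
For every rare-events source, almost surely, for all large $n$,
\begin{equation}\label{eq:ks}
\dK(\phi_n,\lambda)\le\frac{3\log n}{\sqrt n}+\dW(P_n,P).
\end{equation}
In particular, if $n^r\dW(P_n,P)\to0$, then for every $\delta>0$ we have $n^{\min\{r,1/2\}-\delta}\dK(\phi_n,\lambda)\to\as0$.
\end{theorem}

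\begin{IEEEproof}
Fix $n$ and $k$. Put $x_a=np_n(a)$ and $Y_a=N_a\mathbf 1\{N_a\le k+1\}$, so that $\sum_ax_a=n$ and $\sum_aY_a=nF(k;\phi_n)$.

Let $\PP^*$ be the law under which the $N_a$ are independent $\mathrm{Poisson}(x_a)$ variables. The true law $\PP$ of the counts is $\PP^*$ conditioned on $\sum_aN_a=n$. This event has probability $n^ne^{-n}/n!\ge1/(e\sqrt n)$, so $\PP\le e\sqrt n\,\PP^*$.

The Poisson identity $\E^*[N_af(N_a)]=x_a\E^*[f(N_a+1)]$ gives
\[
\sum_a\E^*[Y_a]=nF(k;\pi(P_n)),\qquad \E^*[N_a^2e^{N_a}]\le bx_a,
\]
where $b=\E[(N+1)e^{N+1}]<\infty$ for $N\sim\mathrm{Poisson}(\hat c)$. Since $e^y\le1+y+y^2e^{|y|}$ and $0\le Y_a\le N_a$, we have
\[
\E^*[e^{tY_a}]\le\exp\bigl(t\,\E^*[Y_a]+t^2bx_a\bigr),\qquad|t|\le1.
\]
Take $t=\pm n^{-1/2}$ and multiply over $a$. This shows that $T_k=n^{-1/2}\sum_a(Y_a-\E^*[Y_a])$ satisfies $\E^*[e^{\pm T_k}]\le e^b$. By Markov's inequality and a union bound,
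\[
\PP\Bigl(\max_{k<n}|T_k|>3\log n\Bigr)\le e\sqrt n\cdot n\cdot2e^bn^{-3},
\]
which is summable in $n$.

Under $\PP$, we have $T_k/\sqrt n=F(k;\phi_n)-F(k;\pi(P_n))$. For $k\ge n-1$ the first term equals $1$, so $|T_k|\le|T_{n-1}|$. The Borel-Cantelli lemma therefore gives $\dK(\phi_n,\pi(P_n))\le3\log n/\sqrt n$ for all large $n$, almost surely.

Finally, the $\mathrm{Poisson}(x)$ distribution function at $k$ has derivative $-x^ke^{-x}/k!\in[-1,0]$ in $x$. Hence $\dK(\pi(P_n),\lambda)\le\dW(P_n,P)$, and (\ref{eq:ks}) follows.
\end{IEEEproof}

\section{Inverting a Poisson Mixture via Interpolation}\label{sec:inverse}

We next bound the distance from $Q$ to $P$ by the distance between their Poisson mixtures. On a bounded interval, square-root bounds of this kind are known \cite{hk,wy}, and our contribution is the short argument. Its ingredients also have precedents. Wu and Yang \cite{wy} interpolate test functions on the union of two finite supports, and interpolation is used for inverse bounds in Gaussian models in \cite{nh}. Miao et al.\ \cite{miao} approximate Lipschitz functions uniformly by polynomials times $e^{-x}$. The square of the polynomial vanishing on a finite support is a classical tool in the moment problem (see \cite{lindsay}).

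\begin{lemma}\label{lemma:inverse}
Let $P$ have finite support in $[0,\hat c]$. There is a constant $M$, depending only on $P$ and $\hat c$, such that for every probability measure $Q$ on $\RR^+$ and every $D\ge\hat c+1$,
\[
\dW(Q\wedge D,P)\le MD\sqrt{\dK(\pi(Q),\pi(P))}.
\]
\end{lemma}

\begin{IEEEproof}
Put $\nu=Q-P$, $G(t)=F(t;Q)-F(t;P)$, $R=\hat c+1$ and $\Delta=\dK(\pi(Q),\pi(P))\le1$. We must bound $\dW(Q\wedge D,P)=\int_0^D|G|$. No implied constant below depends on $Q$ or $D$. Since $|\int x^ke^{-x}\ud\nu|\le2\,k!\,\Delta$, every fixed polynomial $u$ satisfies
\begin{equation}\label{eq:poly}
\int u(x)e^{-x}\ud\nu=O(\Delta).
\end{equation}

Let $g(x)=e^x\int_x^R\operatorname{sgn}G(t)\ud t$ for $x\le R$, and $g(x)=0$ for $x>R$. Both $|g|$ and the Lipschitz constant of $g$ are at most $(R+1)e^R$. By Fubini's theorem,
\begin{equation}\label{eq:dual}
\int_0^R|G|=\int g(x)e^{-x}\ud\nu.
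\end{equation}

Let $x_1,\dots,x_\ell$ be the atoms of $P$, and let $w(x)=\prod_i(x-x_i)$. The Lagrange polynomials $L_i(x)=w(x)/((x-x_i)w'(x_i))$ sum to $1$. As $g$ is Lipschitz, we obtain, uniformly on $\RR^+$,
\begin{align*}
g(x)-\sum_ig(x_i)L_i(x)&=\sum_i\bigl(g(x)-g(x_i)\bigr)L_i(x)\\
&=O(|w(x)|).
\end{align*}
Insert this in (\ref{eq:dual}), apply (\ref{eq:poly}) to each $L_i$, and recall that $w$ vanishes on the support of $P$:
\[
\int_0^R|G|=O(\Delta)+O\Bigl(\int|w|e^{-x}\ud Q\Bigr).
\]
By the Cauchy-Schwarz inequality and (\ref{eq:poly}) with $u=w^2$,
\[
\Bigl(\int|w|e^{-x}\ud Q\Bigr)^2\le\int w^2e^{-x}\ud Q=\int w^2e^{-x}\ud\nu=O(\Delta).
\]
Thus $\int_0^R|G|=O(\sqrt\Delta)$. On $[\hat c,\infty)$ the function $|G|=1-F(\cdot\,;Q)$ is nonincreasing, so $|G(t)|\le\int_{R-1}^R|G|=O(\sqrt\Delta)$ for $t\ge R$. Integrating over $[R,D]$ completes the proof.
\end{IEEEproof}

\section{Recovering the Mixing Distribution}\label{sec:recover}

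\subsection{Minimum Distance}

\begin{definition}
Let $\mathcal Q$ be a class of probability measures on $\RR^+$. A probability measure $\tilde P_n$ on $\RR^+$ is a \emph{minimum distance estimator} with precision $\epsilon_n$ if
\[
\dK(\pi(\tilde P_n),\phi_n)\le\inf_{Q\in\mathcal Q}\dK(\pi(Q),\phi_n)+\epsilon_n.
\]
\end{definition}

OTD take $\mathcal Q$ to be the measures with at most $m$ atoms, where $m$ is a known bound on the support size of $P$. In Chen's setting the atoms are also confined to a compact set. The main theorem covers both choices.

\begin{theorem}\label{thm:main}
Suppose that $P\in\mathcal Q$ has finite support, and that $n^r\dW(P_n,P)\to0$ for some $r>0$. Let $\tilde P_n$ be minimum distance estimators with precision $\epsilon_n<n^{-\min\{r,1/2\}}$, and put $s=\min\{r/2,1/4\}$.
\begin{itemize}
\item[(i)] If, almost surely, the supports of the $\tilde P_n$ eventually lie in one bounded set, then for every $\delta>0$,
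\begin{equation}\label{eq:main}
n^{s-\delta}\,\dW(\tilde P_n,P)\to\as0.
\end{equation}
\item[(ii)] With no condition on the supports, (\ref{eq:main}) holds for $\tilde P_n\wedge\log n$ in place of $\tilde P_n$. Moreover $\tilde P_n\Rightarrow\as P$.
\item[(iii)] If $P$ has exactly $m$ atoms and each $\tilde P_n$ has at most $m$, then the condition in (i) holds automatically.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
As in \cite{chen,otd}, we compare the estimator with $P\in\mathcal Q$. The triangle inequality and Theorem \ref{thm:ks} give, almost surely,
\[
\dK(\pi(\tilde P_n),\lambda)\le2\dK(\phi_n,\lambda)+\epsilon_n=O(n^{-2s}\log n).
\]
By Lemma \ref{lemma:inverse}, uniformly in $D\ge\hat c+1$,
\begin{equation}\label{eq:clipped}
\dW(\tilde P_n\wedge D,P)=O\bigl(Dn^{-s}\sqrt{\log n}\bigr).
\end{equation}
For (i), take a constant $D$ so large that eventually $\tilde P_n\wedge D=\tilde P_n$. For (ii), take $D=\log n$. Weak convergence of $\tilde P_n$ follows because clipping leaves $F(t;\tilde P_n)$ unchanged once $\log n>t$. For (iii), choose disjoint bounded open neighborhoods of the $m$ atoms of $P$. By weak convergence each eventually contains an atom of $\tilde P_n$, which then has no other atoms.
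\end{IEEEproof}

OTD's Theorem 4 asserts (\ref{eq:main}) without mentioning the supports. The following example shows that some condition is needed.

\begin{example}\label{ex:escape}
Let $p_n$ be uniform on $n$ symbols, so that $P_n=P=\delta_1$. Take $m=2$, any $r\in(0,1/2)$, $\epsilon_n=n^{-r}/2$, and
\[
Q_n=\Bigl(1-\frac1n\Bigr)\delta_1+\frac1n\,\delta_{n+1}.
\]
By Theorem \ref{thm:ks}, almost surely, for all large $n$,
\[
\dK(\pi(Q_n),\phi_n)\le\frac1n+\frac{3\log n}{\sqrt n}\le\epsilon_n.
\]
Hence a minimum distance estimator that returns $Q_n$ whenever this is allowed does so for all large $n$. Yet $\dW(Q_n,P)=1$.
\end{example}

\begin{remarks*}\leavevmode
\begin{itemize}
\item[(i)] Distant mass is the only obstruction. With $R=\hat c+1$,
\[
\dW(\tilde P_n,P)=\dW(\tilde P_n\wedge R,P)+\int(x-R)_+\ud\tilde P_n.
\]
By (\ref{eq:clipped}), the conclusion (\ref{eq:main}) holds exactly when the last integral decays at the same rate.
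\item[(ii)] A bound on the number of atoms need not be known. In parts (i) and (ii) of the theorem, $\mathcal Q$ may consist of all probability measures.
\item[(iii)] As in OTD's statement, $P$ is fixed. We do not claim the uniformity over neighborhoods that they mention after their proof. It relies on the part of \cite{chen} refuted in \cite{hk}.
\end{itemize}
\end{remarks*}

\subsection{Maximum Likelihood}

The remaining result of OTD is independent of Theorem \ref{thm:main}, and needs neither finite support nor a rate for $P_n$. They obtain it by referring to Simar's consistency proof \cite{simar}. We give a complete argument, using the comparison with a midpoint familiar from Pfanzagl \cite{pfanzagl} and van de Geer \cite{vdg}.

\begin{theorem}
For each $n$, let $\tilde P_n^{\mathrm{ML}}$ maximize $\sum_k\phi_{n,k}\log\pi(Q)_k$ over the probability measures $Q$ on $\RR^+$, where terms with $\phi_{n,k}=0$ are omitted. Then $\tilde P_n^{\mathrm{ML}}\Rightarrow\as P$.
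\end{theorem}

\begin{IEEEproof}
Weak convergence on $[\check c,\hat c]$ implies $\dW(P_n,P)\to0$. By Theorem \ref{thm:ks} and Scheff\'e's lemma, $\|\phi_n-\lambda\|_1\to0$ almost surely. Fix a sample sequence for which this holds.

Put $q=\pi(\tilde P_n^{\mathrm{ML}})$ and $v_k=(q_k-\lambda_k)/(q_k+\lambda_k)\in[-1,1]$. All $\lambda_k$ are positive, so the objective is finite at $(\tilde P_n^{\mathrm{ML}}+P)/2$. Comparing with this measure gives
\[
0\le\sum_k\phi_{n,k}\log(1+v_k)\le\sum_k\phi_{n,k}v_k.
\]
Since $\sum_k(q_k+\lambda_k)v_k=0$, it follows that
\begin{align*}
\frac12\sum_k\frac{(q_k-\lambda_k)^2}{q_k+\lambda_k}&=-\sum_k\lambda_kv_k\le\sum_k(\phi_{n,k}-\lambda_k)v_k\\
&\le\|\phi_n-\lambda\|_1.
\end{align*}
Thus $q_k\to\lambda_k$ for every $k$.

Let $Q$ be a vague subsequential limit of $\tilde P_n^{\mathrm{ML}}$ on $\RR^+$. The functions $x^ke^{-x}$ vanish at infinity, so $\pi(Q)=\lambda$. Multiplying by $(1-t)^k$ and summing over $k$ gives $\int e^{-tx}\ud Q=\int e^{-tx}\ud P$ for $t\in[0,1]$, and then for all $t\ge0$ by analyticity. Uniqueness of Laplace transforms gives $Q=P$, and Helly's selection theorem finishes the proof.
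\end{IEEEproof}

\section{Applications}\label{sec:applications}

When $[\check c,\hat c]$ is unknown, OTD's estimators of entropy, sequence probability, alphabet size and support interval require only some estimate of $P$ with an almost sure polynomial Wasserstein rate. Under the hypotheses of Theorem \ref{thm:main}, the clipped estimator $\tilde P_n\wedge\log n$ is such an estimate, and it uses no knowledge of the interval.

For their plug-in integrals, the clipping can even be left implicit. Let $f$ be locally Lipschitz on $(0,\infty)$. Let $f_D$ agree with $f$ on $[1/D,D]$, and extend it continuously by a constant on each side. Then $f_D$ has the same integral against $\tilde P_n$ and $\tilde P_n\wedge D$, so for $D\ge\max\{1/\check c,\hat c+1\}$,
\[
\Bigl|\int f_D\ud\tilde P_n-\int f\ud P\Bigr|\le\mathrm{Lip}(f_D)\,\dW(\tilde P_n\wedge D,P).
\]
The normalized entropy corresponds to $f(x)=-\log x$, with $\mathrm{Lip}(f_D)=D$. The normalized alphabet size corresponds to $f(x)=1/x$, with $\mathrm{Lip}(f_D)=D^2$. With $D=\log n$, equation (\ref{eq:clipped}) shows that both errors are almost surely $o(n^{-s+\delta})$ for every $\delta>0$.

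\end{document}
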